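\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\title[Bootstrap percolation of trees]{A short proof that tree bootstrap percolation\\ stabilises in bounded time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each step of the $H$-bootstrap process, a graph receives all the missing edges whose addition would create a new copy of $H$. Fabian, Morris and Szab\'o proved that if $H$ is a tree on $t$ vertices and the starting graph has at least $2t$ vertices, then the process ends within $(t^2+6t+68)/8$ steps. We give a short, self-contained proof of this theorem, with the same bound and the same hypothesis. The only property of trees that it uses is that a forest with an edge has a leaf.
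\end{abstract}
\maketitle

\section{Introduction}
Let $H$ and $G$ be graphs. The \emph{$H$-process} on $G$ is the sequence $G=G_0\subseteq G_1\subseteq\cdots$ of graphs on $V(G)$ in which $G_i$ arises from $G_{i-1}$ by adding every missing edge $e$ that lies in a copy of $H$ in $G_{i-1}+e$. Its \emph{running time} $\tau_H(G)$ is the least $i\geq 0$ with $G_i=G_{i+1}$. The process goes back to the work of Bollob\'as~\cite{Bol} on weak saturation, and he later asked how slow it can be.

\begin{dfn}
The \emph{maximum running time} $M_H(n)$ is the largest value of $\tau_H(G)$ over all graphs $G$ on $n$ vertices.
\end{dfn}

\subsection{Previous work}
Cliques were considered first. The equality $M_{K_4}(n)=n-3$ is due to Bollob\'as, Przykucki, Riordan and Sahasrabudhe~\cite{BPRS} and to Matzke~\cite{Mat}, while Balogh, Kronenberg, Pokrovskiy and Szab\'o~\cite{BKPS} found that $M_{K_r}(n)$ is quadratic in $n$ for $r\geq 6$. Fabian, Morris and Szab\'o showed that the maximum running time is logarithmic for cycles~\cite{FMS1} and bounded for trees~\cite{FMS2}. Their survey~\cite{Survey} gives an account of the area.

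\subsection{Trees}
Our aim is a simpler proof of the result on trees.

\begin{thm}[Fabian, Morris and Szab\'o~\cite{FMS2}]\label{thm:trees}
If $T$ is a tree on $t$ vertices and $n\geq 2t$, then
\[
M_T(n)\leq \frac{t^2+6t+68}{8}.
\]
\end{thm}

The only earlier proof we know is the original one. It treats stars separately, roots the tree, chooses an extremal vertex cover $U$, and then follows the process through four stages. First, a copy of $U$ becomes joined to all other vertices. Second, a comparison with the $T[U]$-process yields an embedding of $T$ that places $U$ elsewhere. Third, this embedding is used to make the vertices of the first copy of $U$ universal. Fourth, a double counting argument supplies further universal vertices. The resulting bound involves three parameters of the rooted tree, which are estimated after a suitable choice of root.

We keep the first stage and replace the other three by one repeated argument. \emph{Whenever an edge is added outside $U$, a new vertex outside $U$ becomes universal at most two steps later.} To find this vertex, take the copy of $T$ that was just completed, delete $U$ and the universal vertices, and pick the neighbour of any leaf of what remains. The argument never needs $U$ to become a clique, so there is no need to analyse the process inside $U$. Roots, heights, the double counting and the special treatment of stars are not needed either.

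Several ingredients come from~\cite{FMS2}, and we prove them again here. Observation~\ref{obs:swap} appears there, and Lemma~\ref{lem:join} is the first stage above, carried out for a greedily chosen cover. Measuring progress by universal vertices and allowing $\binom{|U|}2$ steps for the edges inside $U$ are also ideas from that paper. Lemmas~\ref{lem:degree} and~\ref{lem:progress}, which make up the repeated argument, develop a degree condition from its fourth stage and an exchange made once in its third. The greedy cover comes from the standard leaf-removal procedure, familiar from the work of Karp and Sipser~\cite{KS}.

\subsection*{Organisation of the paper}
Section~\ref{sec:notation} fixes terminology, Section~\ref{sec:trees} proves Theorem~\ref{thm:trees}, and Section~\ref{sec:conclude} contains two remarks.

\section{Notation and preliminaries}\label{sec:notation}
A \emph{leaf} is a vertex of degree exactly one, a \emph{vertex cover} is a set of vertices meeting every edge, and a vertex is \emph{universal} if it is adjacent to all other vertices. We write $N_F(v)$ for the neighbourhood of $v$ in a graph $F$. Statements made \emph{at time $i$} refer to $G_i$, and \emph{step $i$} is the passage from $G_{i-1}$ to $G_i$. Thus the running time is the number of steps that add an edge.

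\begin{obs}\label{obs:swap}
Let $(G_i)_{i\geq0}$ be a $T$-process, let $vx$ be an edge of a copy $T'\subseteq G_i$ of $T$, and let $w\notin V(T')$. If $w$ is adjacent to all of $N_{T'}(v)\setminus\{x\}$ at time $i$, then $w$ is adjacent to $x$ at time $i+1$.
\end{obs}
\begin{proof}
Putting $w$ in the place of $v$ gives a copy of $T$ all of whose edges, except possibly $wx$, lie in $G_i$.
\end{proof}

\section{Trees}\label{sec:trees}
If $t=1$, no edge is ever added. So let $T$ be a tree on $t\geq2$ vertices and let $n\geq 2t$. We begin by choosing a vertex cover.

\begin{lem}\label{lem:cover}
For some $1\leq k\leq t/2$, there are distinct vertices $u_1,v_1,\ldots,u_k,v_k$ of $T$ such that $U:=\{u_1,\ldots,u_k\}$ is a vertex cover of $T$ and
\begin{equation}\label{eq:order}
u_j\in N_T(v_j)\subseteq\{u_1,\ldots,u_j\}\qquad\text{for }1\leq j\leq k.
\end{equation}
\end{lem}
\begin{proof}
As long as the forest $T-\{u_1,\ldots,u_{j-1}\}$ has an edge, let $v_j$ be one of its leaves and let $u_j$ be the neighbour of $v_j$ in it. Deleting $u_j$ isolates $v_j$, so neither vertex is chosen again.
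\end{proof}

Fix these vertices. We will prove the following bound in terms of $k$.

\begin{prop}\label{prop:main}
We have $M_T(n)\leq\binom k2+3t-4k+2$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
The bound in Proposition~\ref{prop:main} is a convex function of the real variable $k\in[1,t/2]$. Its values at the two endpoints are
\[
3t-2=\frac{t^2+6t+65-(t-9)^2}{8}\qquad\text{and}\qquad\frac{t^2+6t+16}{8},
\]
and both are less than $(t^2+6t+68)/8$.
\end{proof}

To prove the proposition, let $(G_i)_{i\geq 0}$ be the $T$-process on an $n$-vertex graph $G$. We may assume that step~$1$ adds an edge. Then $G_1$ contains a copy of $T$, which we identify with $T$ itself. Set
\[
R:=V(G)\setminus U\qquad\text{and}\qquad d:=t-2k,
\]
and let $S_i$ be the set of vertices of $R$ that are universal in $G_i$. Clearly $S_i\subseteq S_{i+1}$.

\begin{lem}\label{lem:join}
All edges between $U$ and $R$ are present at time $2k+1$.
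\end{lem}
\begin{proof}
Let $w\notin V(T)$. By \eqref{eq:order} and Observation~\ref{obs:swap}, once $T$ is present and $w$ is adjacent to $u_1,\ldots,u_{j-1}$, it is adjacent to $u_j$ one step later. Hence $U$ is completely joined to $V(G)\setminus V(T)$ at time $k+1$.

Now keep $U$ in place and move the other vertices of $T$ to distinct vertices outside $V(T)$, of which there are at least $t$. Since $U$ is a vertex cover, this gives a copy of $T$ in $G_{k+1}$. The same argument, applied to this copy, joins $U$ to $V(T)\setminus U$ within $k$ more steps.
\end{proof}

From then on, $d$ neighbours in $R$ are enough to make a vertex of $R$ universal.

\begin{lem}\label{lem:degree}
If $x\in R$ has at least $d$ neighbours in $R$ at a time $i\geq 2k+1$, then $x\in S_{i+1}$.
\end{lem}
\begin{proof}
Let $y\neq x$ be a non-neighbour of $x$ at time $i$, so $y\in R$ by Lemma~\ref{lem:join}. Form a copy of $T$ as follows. Keep $u_1,\ldots,u_{k-1}$ in place, send $u_k$ to $x$ and $v_k$ to $y$, and send the $d$ vertices not listed in Lemma~\ref{lem:cover} to distinct neighbours of $x$ in $R$. Finally, send $v_1,\ldots,v_{k-1}$ to distinct unused vertices of $R$, which is possible as $|R|\geq t$.

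An edge of $T$ meeting $\{u_1,\ldots,u_{k-1}\}$ either stays in place or goes to an edge between $U$ and $R$, so its image lies in $G_i$. Every other edge of $T$ contains $u_k$ and, by \eqref{eq:order}, avoids $v_1,\ldots,v_{k-1}$. Its image is therefore either $xy$ or an edge from $x$ to one of the chosen neighbours. So $xy$ is the only missing edge of the copy, and it is added in step $i+1$.
\end{proof}

The next lemma is the main point of the proof.

\begin{lem}\label{lem:progress}
If a step $i>2k+1$ adds an edge inside $R$, then $|S_{i+2}|>|S_{i-1}|$.
\end{lem}
\begin{proof}
Let $T'\subseteq G_i$ be a copy of $T$ containing the new edge, and put $A:=U\cup S_{i-1}$. The new edge has no endpoint in $A$, so the forest $T'-A$ has a leaf $v$. Let $x\in R\setminus S_{i-1}$ be the neighbour of $v$ in this forest. All other $T'$-neighbours of $v$ lie in $A$.

At time $i$, every $w\in R\setminus V(T')$ is adjacent to all of $A\cap V(T')$, by Lemma~\ref{lem:join} and the definition of $S_{i-1}$. By Observation~\ref{obs:swap}, every such $w$ is adjacent to $x$ at time $i+1$. There are at least $n-k-t\geq d$ such vertices $w$, so $x\in S_{i+2}$ by Lemma~\ref{lem:degree}.
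\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:join}, every edge added after time $2k+1$ lies inside $U$ or inside $R$. At most $\binom k2$ steps add an edge inside $U$. Let $i_1<i_2<\cdots$ be the steps after time $2k+1$ that add an edge inside $R$. We claim that there are at most $3d+1$ of them.

Suppose that $m:=i_{3d+1}$ exists. The $d+1$ steps $i_1,i_4,\ldots,i_{3d+1}$ are at least three apart, so Lemma~\ref{lem:progress}, applied to the first $d$ of them, gives $|S_{m-1}|\geq d$. At time $m-1$, each vertex of $R\setminus S_{m-1}$ thus has at least $d$ neighbours in $R$. By Lemma~\ref{lem:degree} we get $S_m=R$, so no later step adds an edge inside $R$. This proves the claim, and hence
\[
\tau_T(G)\leq(2k+1)+\binom k2+(3d+1)=\binom k2+3t-4k+2.\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

\subsection{Forests}
The edges $u_jv_j$ form a matching of the same size as the vertex cover $U$, so $k$ is the matching number of $T$. The proof did not use that $T$ is connected, and it needed only $n\geq 2t-k$. Proposition~\ref{prop:main} therefore holds for every forest with $t$ vertices and matching number $k\geq1$, and for all $n\geq 2t-k$. That Theorem~\ref{thm:trees} extends to forests was already remarked in~\cite{FMS2}.

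\subsection{The quadratic term}
Fabian, Morris and Szab\'o~\cite{FMS2} conjecture that $M_T(n)\leq t-1$ for every $t$-vertex tree $T$ and all sufficiently large $n$. We do not settle this. In our proof, as in theirs, the only superlinear contribution comes from the steps that add edges solely inside the vertex cover.

\end{document}
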